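\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\begin{center}
{\LARGE \bf {\boldmath $\gamma\gamma$} Deep Inelastic Scattering\\[2mm]
without Event Generators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.0cm}
\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}

The photon structure function $F_2^\gamma(x,Q^2)$ is measured in
$\mathrm{e^+e^-}$ events with one tagged electron. The tag fixes $Q^2$ but
not the energy of the target photon, so $x$ is inferred from the hadronic
mass $W$. At small $x$ much of the hadronic system escapes along the beam,
and an event generator is used to correct for the loss. A mistake in the
generator then becomes a bias that more luminosity does not reduce.

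The LEP~2 working group convened by L\"onnblad and Seymour \cite{LS}
regarded generators as unavoidable for this reason. It reduced their
influence with a variable $W_{\mathrm{rec}}$ that combines the tag with the
visible hadrons. OPAL later added two-variable unfolding, after which
final-state modelling was still a significant error, although no longer the
dominant one \cite{OPAL}. Unfolded data remain the input to current fits of
$F_2^\gamma$ \cite{VALO}. The established alternative is to measure the
electron structure function \cite{SS,DELPHI}. This needs no $W$, but it
gives only a convolution of $F_2^\gamma$ with the photon flux, in which
different small-$x$ behaviours look much alike \cite{FS}.

In this report we remove the final-state model from the measurement of
$F_2^\gamma$ itself. For any smooth bin in the true $x$ we construct an
event weight that depends only on the tag. The sum of the weights is an
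exactly unbiased measurement of the bin average, whatever the hadronic final
state. We prove that the construction is stable for the full anti-tagged
flux, electron-mass terms included, and bound its statistical error
explicitly. We also prove that it is optimal: no other estimator that is
unbiased for all final states has a smaller variance, however it uses the
hadrons.

The results are analytic, and no simulation has been performed. They hold in
the equivalent photon approximation (EPA) for a real target photon, with
$F_L^\gamma$ neglected. The tag is taken to be perfectly measured, as in the
generator-level study of $W_{\mathrm{rec}}$ in Ref.~\cite{LS}.

Section~\ref{general} sets out the framework. Section~\ref{comp} states the
results, compares them with hadronic unfolding and lists their limitations.
The proofs are in section~\ref{proofs}, related methods are discussed in
section~\ref{others}, and we conclude in section~\ref{concl}.

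\section{General Features}
\label{general}

\subsection{Kinematics}

Let $E$ be the beam energy, $s=4E^2$, and let the tag have energy $E'$ and
angle $\theta$. It determines
\begin{equation}
 Q^2=4EE'\sin^2\frac{\theta}{2},\qquad
 y=1-\frac{E'}{E}\cos^2\frac{\theta}{2},\qquad
 \frac{Q^2}{ys}=xz,
\end{equation}
where $z$ is the energy fraction of the target photon. We use
\begin{equation}
 u=\ln\frac1x,\qquad \tau=\ln\frac1z,\qquad t=u+\tau=\ln\frac{ys}{Q^2}.
\end{equation}
Both $u$ and $\tau$ are non-negative, and only their sum is measured.

\subsection{Photon flux}

The flux of photons of virtuality $P^2$ is \cite{Budnev,FMNR}
\begin{equation}
 f(z,P^2)=\frac{\alpha}{2\pi}
 \left(\frac{1+(1-z)^2}{zP^2}-\frac{2m_e^2z}{P^4}\right).
\end{equation}
If the second electron is vetoed above a small angle $\theta_0$, then $P^2$
runs from $P^2_{\min}=m_e^2z^2/(1-z)$ to $P^2_{\min}+E^2\theta_0^2(1-z)$.
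Define
\begin{equation}
 \kappa=\frac{E\theta_0}{m_e},\quad L=\ln\kappa^2,\quad
 \epsilon=1-z,\quad v=\kappa(e^\tau-1).
\end{equation}
Integration gives $z\int dP^2f=(\alpha/2\pi)\,\phi(\tau)$, with
\begin{equation}
 \phi=(1+\epsilon^2)\,\ell-2\epsilon b,\qquad
 \ell=\ln(1+v^2),\qquad b=\frac{v^2}{1+v^2}.
 \label{phi}
\end{equation}
We make no approximation to Eq.~\ref{phi}. We assume $\kappa\ge10^3$, that
is $E\theta_0\ge0.511$~GeV, which holds comfortably at LEP energies. Note
that $\phi(0)=\phi'(0)=0$ and $\phi''(0)=2\kappa^2$. Since
$1+v^2\le(\kappa+v)^2$,
\begin{equation}
 \ell\le L+2\tau,\qquad 0\le\phi\le2(L+2\tau).
 \label{phibound}
\end{equation}
We shall need the transform
\begin{equation}
 H(N)=N\int_0^\infty d\tau\,e^{-N\tau}\phi(\tau)
     =\int_0^\infty d\tau\,e^{-N\tau}\phi'(\tau).
\end{equation}
Because $\phi'=4+{\cal O}(\tau e^{-\tau})$ at large $\tau$, it continues
analytically to $\re N>-1$, apart from a pole $4/N$.

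\subsection{Event rate}

Write $F(u,Q^2)=F_2^\gamma(e^{-u},Q^2)$ and $Y=1+(1-y)^2$. The e$\gamma$
cross-section is $d\sigma/dx\,dQ^2=2\pi\alpha^2YF/(xQ^4)$. Consider a range
$Q_1^2\le Q^2\le Q_2^2$, with $\Delta=\ln(Q_2^2/Q_1^2)$, and an integrated
luminosity ${\cal L}$. Counting tags on both sides, the events form a
Poisson process with density
\begin{equation}
 \frac{dn}{dt\,d\ln Q^2}=\frac{R}{\Delta}\int_0^t du\,\phi(t-u)F(u,Q^2),
 \qquad R(t,Q^2)=\frac{2{\cal L}\alpha^3\Delta\,Y}{Q^2}.
 \label{rate}
\end{equation}

By a {\em bin\/} we mean a function $g(u)$ on the real line that has unit
integral, vanishes outside $[0,u_0]$ and has three square-integrable
derivatives. The quantity to be measured is
\begin{equation}
 \langle F\rangle=\int\frac{d\ln Q^2}{\Delta}\int du\,g(u)F(u,Q^2).
\end{equation}
We require the tagger to cover $0\le t\le u_0$ throughout the $Q^2$ range.

\subsection{Event selection}

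Eq.~\ref{rate} is inclusive, so a cut on visible mass would bring back a
model dependence. One can nevertheless demand hadronic activity. Suppose
that all particles more than $\theta_0$ from the beams are seen. The unseen
ones, including the second electron, have total energy at most $2E-E'$.
Momentum conservation therefore forces the visible hadrons to carry a total
transverse momentum
\begin{equation}
 p_\perp^{\mathrm{vis}}\ge E'\sin\theta-(2E-E')\sin\theta_0.
 \label{recoil}
\end{equation}
Where the right-hand side is positive, this is a recoil cut that every
signal event passes.

\section{Comparisons}
\label{comp}

\subsection{The weighted sum and the true structure function}

We look for a function $w$ such that
\begin{equation}
 \int_u^\infty dt\,\phi(t-u)\,w(t)=g(u)\qquad\mbox{for all }u.
 \label{adjoint}
\end{equation}
This is a Volterra equation of the first kind. A zero of $H$ with $\re N>0$
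would in general make its solution grow exponentially away from the bin.
The danger is real: the usual large-$\kappa$ form of the flux has such a
zero (see Eq.~\ref{H0}). The full flux does not.

\medskip\noindent{\bf Result 1 (stability).} {\it For every $\kappa\ge10^3$,
$H$ has no zeros in $\re N\ge0$, and for real $\omega\ne0$}
\begin{equation}
 |H(i\omega)|\ge\frac78\,\frac{L-5}{1+\omega^2/50}.
 \label{stable}
\end{equation}

With $\tilde g(N)=\int du\,e^{Nu}g(u)$ we may therefore define
\begin{equation}
 w(t)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,e^{-i\omega t}\,
 \frac{i\omega\,\tilde g(i\omega)}{H(i\omega)},
 \qquad
 \hat F=\sum_{\mathrm{events}}\frac{w(t_i)}{R(t_i,Q_i^2)}.
 \label{weight}
\end{equation}
The function $w$ is fixed by $\kappa$ and the bin. Below, $\|\cdot\|$ is the
$L^2$ norm.

\medskip\noindent{\bf Result 2 (generator independence).} {\it The weight
$w$ solves Eq.~\ref{adjoint} and vanishes for $t>u_0$. For every structure
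function and every hadronic final state,
\begin{equation}
 \Ex\hat F=\langle F\rangle .
\end{equation}
If $F\le F_{\max}$ for $u\le u_0$, and $Y\ge Y_{\min}$ for $t\le u_0$, then}
\begin{equation}
 \Var\hat F\le
 \frac{(Q_2^2-Q_1^2)\,u_0(L+u_0)\,F_{\max}}
      {{\cal L}\,\alpha^3\Delta^2\,Y_{\min}}\;\|w\|^2,
 \qquad
 \|w\|\le\frac{8\,\|g'-g'''/50\|}{7\,(L-5)}.
 \label{var}
\end{equation}

The actual variance is estimated without bias by $\sum_i(w/R)^2$, so the
error bar needs no generator either.

The shape of $w$ can be seen from the leading-logarithmic flux,
$\phi\to L(1+\epsilon^2)$, for which Eq.~\ref{weight} becomes
\begin{equation}
 w(t)\to-\frac1L\left[g'(t)-\frac{4}{\sqrt7}\int_0^\infty d\tau\,
 e^{-3\tau/2}\sin\frac{\sqrt7\,\tau}{2}\;g'(t+\tau)\right].
\end{equation}
A given $x$ contributes to the rate only for $t\ge\ln(1/x)$. The first term
measures the rise of the rate across this threshold, and the second removes
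the rise due to larger $x$.

\subsection{Unfolding with the hadrons}

One might expect to do better by using the visible hadrons as well. Here we
neglect hadron masses. By a {\em model\/} we mean any finite distribution of
$x$, $Q^2$ and of the hadron momenta in the $\gamma^*\gamma$ frame that
conserves momentum and is symmetric about the collision axis. In particular,
remnants with zero transverse momentum are allowed. An {\em estimator\/} is
any function, linear or not, of the tags and visible hadrons of the whole
sample.

\medskip\noindent{\bf Result 3 (optimality).} {\it If an estimator $T$
satisfies $\Ex T=\langle F\rangle$ in every model, then in every model}
\begin{equation}
 \Var T=\Var\hat F+\Var(T-\hat F).
 \label{opt}
\end{equation}

Thus $\hat F$ is the unique generator-independent estimator of least
variance.

The proof also gives a test for existing methods. An unfolding with a fixed
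matrix assigns each event a weight, which may depend on $W_{\mathrm{vis}}$,
$W_{\mathrm{rec}}$ and any number of other variables. It is unbiased in all
models only if this weight, averaged over azimuth and detector response,
equals $w/R$ for every hadronic configuration. Otherwise there is a model in
which its bias is non-zero and independent of ${\cal L}$, whereas the
r.m.s.\ error of $\hat F$ falls as ${\cal L}^{-1/2}$ in all models.

An extreme example shows the mechanism. With $p_\pm=p_0\pm p_z$ and $q$ the
momentum of the virtual photon, the variable of Ref.~\cite{LS} is
$W_{\mathrm{rec}}^2=q_+\sum_ip_{i-}-q_\perp^2$. Take one central hadron and
a remnant exactly along the beam. The hadron has $p_-=q_\perp^2/q_+$, so
$W_{\mathrm{rec}}=W_{\mathrm{vis}}=0$ for every true $W$. The sum $\hat F$
is still unbiased, with the same variance as for any other final state with
that $F$.

\subsection{Statistical precision}

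Take $E=87.5$~GeV, as in Ref.~\cite{LS}, and $\theta_0=30$~mrad, so that
$L=17.09$. Let $15\le Q^2\le30$~GeV$^2$, and let $g$ be the cubic B-spline
with unit knot spacing on $1.5\le u\le5.5$. It is non-negative, is centred
at $x=0.03$ and has an r.m.s.\ width of 0.58 in $\ln x$. Then $y\le0.24$ and
$Y\ge1.57$, and Eq.~\ref{recoil} guarantees a recoil above 0.6~GeV.

For this spline $\|g'\|^2=2/3$, $\|g''\|^2=8/3$ and $\|g'''\|^2=20$, so
\begin{equation}
 \|g'-g'''/50\|^2=\frac23+\frac{8}{75}+\frac{1}{125},
 \qquad \|w\|^2\le7.0\times10^{-3}.
\end{equation}
Table~\ref{tab} follows by substitution in Eq.~\ref{var}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|}
\hline
${\cal L}$ & Upper bound on $\sigma(\hat F)/\alpha$\\
\hline
500 pb$^{-1}$ & 0.14\\
100 fb$^{-1}$ & 0.010\\
10 ab$^{-1}$ & 0.0010\\
\hline
\end{tabular}
\end{center}
\caption{{\it Bounds on the statistical error in the example bin, valid for
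any final state and any $F_2^\gamma\le0.6\,\alpha$. The bias from
final-state modelling is zero.}}
\label{tab}
\end{table}

At LEP~2 luminosity we claim no gain in precision over the published
measurements. The gain comes with the much larger samples of an
$\mathrm{e^+e^-}$ factory, where a fixed modelling bias would set the limit.

\subsection{Remaining effects}

Target virtuality, $F_L^\gamma$ and QED radiation all modify Eq.~\ref{rate},
and the first and last are known to be significant \cite{OPAL,DELPHI}. Since
$\hat F$ is inclusive in the hadrons, these corrections involve inclusive
structure functions and no model of showers or hadronization. They must
still be applied to reach the real-photon $F_2^\gamma$, and backgrounds must
be subtracted.

The main experimental demand is on the tag. A constant relative error
$\delta$ in its rate just rescales $\hat F$. An error that varies with $t$
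is amplified. If its modulus is at most $\delta$, Eq.~\ref{phibound} and the
Cauchy--Schwarz inequality bound the shift by
$2\delta\,u_0^{3/2}(L+u_0)F_{\max}\|w\|$, which is about
$30\,\delta\,\alpha$ in our example.

A real tagger also measures small $y$ poorly. Its resolution can be folded
into Eq.~\ref{adjoint} without a hadronic model, but this changes the
effective bin. Similarly, discarding events with $t<t_1$ leaves the bin
unchanged for $u\ge t_1$ and gives it a calculable tail at larger $x$. We
have not established the precision attainable with a particular detector,
and Table~\ref{tab} should not be read as such a forecast.

\section{Description of the proofs}
\label{proofs}

We estimate $H(i\omega)$ at low and high frequency and deduce Result~1. The
other two results follow. Since $H(\bar N)=\overline{H(N)}$, it suffices to
take $\omega>0$. Transforms on the imaginary axis are limits from $\re N>0$.

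\subsection{Low frequencies}

The large-$\kappa$ form of Eq.~\ref{phi} is
$\phi_0=(1+\epsilon^2)\ln v^2-2\epsilon$. Using $d\tau=z\,dv/\kappa$,
$z(1+\epsilon^2)\le1$ and $2\epsilon z\le1/2$,
\begin{equation}
 \int_0^\infty d\tau\,|\phi-\phi_0|
 \le\frac1\kappa\int_0^\infty dv
 \left[\ln(1+v^{-2})+\frac{1}{2(1+v^2)}\right]
 =\frac{5\pi}{4\kappa}.
\end{equation}
If $H_0$ is $N$ times the Laplace transform of $\phi_0$, then
\begin{equation}
 |H-H_0|\le4|N|/\kappa\qquad(\re N\ge0).
 \label{lowerr}
\end{equation}

Let $S(N)=\sum_{k\ge1}[1/k-1/(k+N)]$ and $\lambda=L-2S(N)$. The Laplace
transform of $\ln v^2=L+2\tau+2\ln\epsilon$ is $(\lambda+2/N)/N$. Shifting
$N$, those of $z\ln v^2$ and $z^2\ln v^2$ are $\lambda/(N+1)$ and
$[\lambda-2/(N+1)]/(N+2)$. That of $\epsilon$ is $1/[N(N+1)]$. Since
$1+\epsilon^2=2-2z+z^2$,
\begin{equation}
 H_0=A\lambda+\frac{8}{N(N+2)},\qquad A=1+\frac{2}{(N+1)(N+2)}.
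 \label{H0}
\end{equation}
Along the positive real axis $H_0$ runs from $+\infty$ to $-\infty$, which
gives the spurious zero mentioned earlier.

At $N=i\omega$,
\begin{equation}
 A=1+\frac{2(2-\omega^2-3i\omega)}{(1+\omega^2)(4+\omega^2)}.
\end{equation}
Hence $\im A\le0$. Also $\re A\ge7/8$, since this is equivalent to
$\omega^4-11\omega^2+36\ge0$. Comparing sums with integrals,
\begin{equation}
\begin{split}
 \re S&=\sum_{k\ge1}\frac{\omega^2}{k(k^2+\omega^2)}
      \le1+\tfrac12\ln(1+\omega^2),\\
 \im S&=\sum_{k\ge1}\frac{\omega}{k^2+\omega^2}\ge\arctan\omega .
\end{split}
\end{equation}
For $\omega\le\kappa/4$ we have $\re\lambda\ge L-2-\ln(1+\omega^2)>0$, and
so
\begin{equation}
 \im H_0\le-\frac74\arctan\omega-\frac{16}{\omega(4+\omega^2)}\le-1.37 .
\end{equation}
The last step uses the first term for $\omega\ge1$ and the second for
$\omega\le1$. With Eq.~\ref{lowerr},
\begin{equation}
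 \im H(i\omega)\le-0.37\qquad(0<\omega\le\kappa/4).
 \label{I}
\end{equation}

For the modulus we use
\begin{equation}
 \re\frac{H_0}{A}=\re\lambda+\frac{8(1-\omega^2)}{\omega^4+\omega^2+16}
 \ge\re\lambda-0.7,
\end{equation}
which holds because $0.7\omega^4-7.3\omega^2+19.2$ has no real zeros. Thus
\begin{equation}
 |H(i\omega)|\ge\tfrac78\left[L-2.7-\ln(1+\omega^2)\right]-4\omega/\kappa .
 \label{mod}
\end{equation}

\subsection{High frequencies}

Let $h(v)=v/(1+v^2)=\re\,(v+i)^{-1}$, so that
\begin{equation}
 |h^{(k)}(v)|\le k!\,(1+v^2)^{-(k+1)/2}.
 \label{hk}
\end{equation}
Primes on $h$ and $h^2$ are derivatives with respect to their argument, and
all others are with respect to $\tau$. From $v'=\kappa+v=\kappa/z$ we find
$z\ell'=2\kappa h$, $\epsilon\ell'=2b$ and $\epsilon b'=2h^2$. Therefore
$\phi'=2\kappa h(\kappa\tau)+\rho_1+\rho_2+\rho_3$, where
\begin{equation}
 \rho_1=2\kappa[h(v)-h(\kappa\tau)],\qquad
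 \rho_2=-4h(v)^2,\qquad
 \rho_3=4\epsilon b+2\epsilon z\ell .
\end{equation}
Each $\rho_j$ vanishes at $\tau=0$ together with its first derivative. We
now bound $I_j=\int_0^\infty d\tau\,|\rho_j''|$.

For the first term,
\begin{equation}
 \frac{\rho_1''}{2\kappa}=(\kappa+v)\left[h'(v)+vh''(v)\right]
 +\kappa^2\left[e^\tau h''(v)-h''(\kappa\tau)\right].
\end{equation}
The modulus of the first part integrates to at most
$\int dv\,(|h'|+v|h''|)\le1+2$. With $v_\eta=\kappa(e^{\eta\tau}-1)/\eta$,
the second part equals
\begin{equation}
 \kappa^2\int_0^1d\eta\;e^{\eta\tau}
 \left[\tau h''(v_\eta)+(\partial_\eta v_\eta)\,h'''(v_\eta)\right].
\end{equation}
Here $\tau\le v_\eta/\kappa$, $0\le\partial_\eta v_\eta\le\tau v_\eta$ and
$\kappa e^{\eta\tau}d\tau=dv_\eta$. Its modulus thus integrates to at most
$\int dv\,(v|h''|+v^2|h'''|)\le2+3\pi/2$. Hence $I_1\le20\kappa$.

For the second term, Eq.~\ref{hk} gives $|(h^2)''|\le6/(1+v^2)^2$, and $h^2$
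has total variation $1/2$. So
\begin{equation}
 I_2\le4\int_0^\infty dv\left[(\kappa+v)|(h^2)''|+|(h^2)'|\right]
 \le6\pi\kappa+14 .
\end{equation}

Finally, $I_3$ is the total variation of $\rho_3'=8zb+8h^2+2(2z^2-z)\ell$.
Since $z$ and $b$ are monotonic with values in $[0,1]$, the first piece
contributes at most 16. The second contributes 4. The third contributes at
most $2\int d\tau\,(3z\ell+z\ell')=8\int d\tau\,z\ell\le8(L+2)$.

Altogether $I_1+I_2+I_3\le39\kappa+50+8L\le40\kappa$ for $\kappa\ge10^3$.
Two integrations by parts then give
\begin{equation}
 |H(N)-2G(N/\kappa)|\le\frac{40\kappa}{|N|^2},\qquad
 G(\zeta)=\int_0^\infty dv\,e^{-\zeta v}h(v).
 \label{higherr}
\end{equation}
Put $\nu=\omega/\kappa$, so that the error is at most $0.04/\nu^2$. The
standard sine integral gives $2\im G(i\nu)=-\pi e^{-\nu}$. Also
$\pi\nu^2e^{-\nu}\ge0.15$ on $[1/4,6]$, as one checks at the end points.
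Hence
\begin{equation}
 \im H(i\omega)\le-0.11/\nu^2\qquad(1/4\le\nu\le6).
 \label{II}
\end{equation}
Since $h(0)=h''(0)=0$ and $h'(0)=1$, three integrations by parts give
$|\zeta^2G-1|\le\int dv\,|h'''|/|\zeta|\le3\pi/(2|\zeta|)$. Therefore
\begin{equation}
 \re H(i\omega)\le-\frac{2(1-\pi/4)-0.04}{\nu^2}\le-\frac{0.38}{\nu^2}
 \qquad(\nu\ge6).
 \label{III}
\end{equation}
We have also shown that $\phi'''$ is integrable. By the Riemann--Lebesgue
lemma,
\begin{equation}
 N^2H(N)\to2\kappa^2\qquad\mbox{uniformly as }|N|\to\infty,\ \re N\ge0.
 \label{asym}
\end{equation}

\subsection{Stability}

Consider the boundary of a half-annulus in $\re N\ge0$, with a very small
inner radius and a very large outer one. On its upper half, $H$ never lies
on the ray $i[0,\infty)$. This follows from $H\sim4/N$ on the inner arc,
from Eqs.~\ref{I}, \ref{II} and~\ref{III} on the axis, and from
Eq.~\ref{asym} on the outer arc. At the two real end points $H$ is positive,
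so the net change of $\arg H$ along the upper half is zero. The same holds
on the lower half by reflection. By the argument principle, $H$ has no zeros.

Now set $M=L-5\ge8.8$. For $\omega^2\le120M$ we have $4\omega/\kappa<0.14$,
so Eq.~\ref{mod} gives $|H|\ge\frac78[M+2-\ln(1+\omega^2)]$.
Eq.~\ref{stable} follows there provided that
\begin{equation}
 \frac{M\omega^2}{50+\omega^2}\ge\ln(1+\omega^2)-2 .
\end{equation}
There are three cases.
\begin{itemize}
\item For $\omega^2\le50$ the left side is at least $0.088\,\omega^2$. The
tangent to the logarithm at $\omega^2=11$ shows that the right side is below
$\omega^2/12$.
\item For $50\le\omega^2\le500$ the left side is at least 4.4 and the right
side is below 4.3.
\item For $500\le\omega^2\le120M$ the left side is at least $10M/11$. The
right side is below $2.8+\ln M$, which is smaller.
\end{itemize}
For larger $\omega$ it suffices to show $|H|\ge43.75\,M/\omega^2$. Up to
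$\omega=\kappa/4$ this follows from Eq.~\ref{I}, since $43.75/120<0.37$.
Beyond that, Eqs.~\ref{II} and~\ref{III} give
$|H|\ge0.11\,\kappa^2/\omega^2$, and $0.11\,\kappa^2>43.75\,M$. This proves
Result~1.

\subsection{Mean and variance}

Parseval's identity and Eq.~\ref{stable} give the bound on $\|w\|$ in
Eq.~\ref{var}.

The Paley--Wiener theorem \cite{Rudin} identifies the Laplace transforms of
functions in $L^2(0,\infty)$ with the Hardy class of the half-plane
$\re N>0$. Now $e^{-Nu_0}\tilde g(N)$ is the Laplace transform of
$\sigma\mapsto g(u_0-\sigma)$. By our assumptions on $g$, it remains in the
Hardy class when multiplied by $(1+N)^3$. By Result~1 and Eq.~\ref{asym},
$N/[(1+N)^3H(N)]$ is bounded and analytic in the half-plane. Hence
$e^{-Nu_0}N\tilde g/H$ is in the Hardy class. Its inverse transform is
$w(u_0-\sigma)$, which therefore vanishes for $\sigma<0$.

Multiplying by $H/N$ and using the convolution theorem gives
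Eq.~\ref{adjoint}. It holds at every $u$, since both sides are continuous.
From Eq.~\ref{rate},
\begin{equation}
 \Ex\hat F=\int\frac{d\ln Q^2}{\Delta}\int du\,F(u,Q^2)
 \int_u^{\infty}dt\,\phi(t-u)\,w(t)=\langle F\rangle .
\end{equation}
The variance of a sum over a Poisson process is the integral of the squared
weight,
\begin{equation}
 \Var\hat F=\int\frac{d\ln Q^2}{\Delta}\int_0^{u_0}dt\,\frac{w(t)^2}{R}
 \int_0^tdu\,\phi(t-u)F(u,Q^2).
\end{equation}
By Eq.~\ref{phibound} the innermost integral is at most
$2u_0(L+u_0)F_{\max}$. Inserting $R$ and integrating over $Q^2$ gives
Eq.~\ref{var} and proves Result~2.

\subsection{Optimality}

Let the tagged beam move along $+z$, so that the target momentum $p$ has
only a minus component. Massless hadrons with $p_{i+}=0$ are collinear with
$p$ and are never seen. Describe the others by
\begin{equation}
 \beta_i=p_{i+}/q_+,\qquad
 \vec k_i=\vec p_{i\perp}-\beta_i\vec q_\perp .
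\end{equation}
These are their light-cone fractions and transverse momenta in the
$\gamma^*\gamma$ frame, with $\sum\beta_i=1$ and $\sum\vec k_i=0$. Let $c$
denote this list, up to a common rotation, together with $Q^2$.

The squared mass of these hadrons is
$\sum k_i^2/\beta_i\equiv Q^2(e^{u_c}-1)$, and their total momentum is
$q+e^{u_c-u}p$. The collinear hadrons carry the remainder,
$(1-e^{u_c-u})p$. Thus {\em every\/} $u\ge u_c$ is compatible with a given
$c$. Moreover, up to azimuthal angles, the laboratory momenta of the
non-collinear hadrons are fixed by $c$ and $t$. The record $r$ of an event,
meaning its tag and visible hadrons, therefore has a probability
distribution $D(dr|t,c)$ that does not depend on $u$.

A model is a finite measure $\mu(du,dc)$ on
$u_c\le u\le t_m\equiv\ln(s/Q^2)$. Its marginal in $u$ and $Q^2$ is
$F\,du\,d\ln Q^2/\Delta$, so $\langle F\rangle=\int g\,d\mu$. The records
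form a Poisson process $\Pi$ with intensity $n=\int K\,d\mu$, where
\begin{equation}
 K(dr|u,c)=\int_u^{t_m}dt\,R\,\phi(t-u)\,D(dr|t,c).
\end{equation}

Let $T$ be unbiased in all models, and fix $\mu$. If $\Var T$ is infinite,
Eq.~\ref{opt} is trivial, so assume that it is finite. Define the mean
effect of adding one event,
\begin{equation}
 a(r)=\Ex_\mu\left[T(\Pi+r)-T(\Pi)\right],\qquad
 \bar a(t,c)=\int D(dr|t,c)\,a(r).
\end{equation}
Adding to $\mu$ a point mass $\eta$ at $(u,c)$ superposes an independent
Poisson process of intensity $\eta K$. With $|K|$ the total mass of $K$,
unbiasedness reads
\begin{equation}
 e^{-\eta|K|}\sum_{j\ge0}\frac{\eta^j}{j!}\int K(dr_1)\cdots K(dr_j)\,
 \Ex_\mu T(\Pi+r_1+\cdots+r_j)=\langle F\rangle+\eta\,g(u).
\end{equation}
The series converges absolutely, because $T$ is integrable in every model.
The term linear in $\eta$ gives $\int K(dr|u,c)\,a(r)=g(u)$. Subtracting
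Eq.~\ref{adjoint}, the function $\chi=R\bar a-w$ obeys
\begin{equation}
 \int_u^{t_m}dt\,\phi(t-u)\,\chi(t)=0\qquad(u_c\le u\le t_m).
\end{equation}
These integrals converge absolutely, so $\chi$ is locally integrable on
$(u_c,t_m]$. Differentiating three times,
\begin{equation}
 2\kappa^2\chi(u)+\int_u^{t_m}dt\,\phi'''(t-u)\,\chi(t)=0
\end{equation}
almost everywhere, and Gronwall's inequality forces $\chi=0$. Hence
$\bar a=w/R$ for every $c$ and almost every $t\ge u_c$. This is the test
quoted in section~\ref{comp}.

Finally we use the Mecke equation \cite{LP}. For integrable $\Psi$ it states
that $\Ex\sum_{r\in\Pi}\Psi(r,\Pi)=\int n(dr)\,\Ex\,\Psi(r,\Pi+r)$. The
choice $\Psi=(w/R)\,T$ is integrable by the Cauchy--Schwarz inequality, and
gives
\begin{equation}
 \mathrm{Cov}(T,\hat F)=\int n(dr)\,\frac wR\,a(r)
 =\int d\mu\int_u^{t_m}dt\,\phi(t-u)\,\frac{w^2}{R}=\Var\hat F .
\end{equation}
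So $T-\hat F$ is uncorrelated with $\hat F$, which proves Result~3.

\section{Other methods}
\label{others}

The closest earlier work is that of S{\l}omi\'nski and Szwed \cite{SS}. They
proposed to measure the distribution in $xz$ from the tag alone, as DELPHI
later did \cite{DELPHI}, and Eq.~\ref{rate} is their convolution. They
remarked that it carries the same QCD information as $F_2^\gamma$, and that
for a $1/z$ flux it is simply an integral of $F_2^\gamma$. Forshaw and
Seymour \cite{FS} had pointed out the accompanying loss of sensitivity.
Eq.~\ref{var} bounds the statistical cost of recovering that sensitivity,
and Result~3 shows that no generator-independent estimator pays less than
$\hat F$. We know of no earlier stability bound for the flux of
Eq.~\ref{phi}, or of an earlier optimality result for this measurement.

Recovering a cross-section from yields taken at different bremsstrahlung end
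points is an old technique in photonuclear physics, associated with Penfold
and Leiss \cite{PL,Thies}. Here $t$ plays the part of the end point, and is
supplied event by event. Choosing linear weights to obtain a prescribed
resolution function is the idea of the Backus--Gilbert and mollifier methods
\cite{BG,LM}. The last step in the proof of Result~3 is the classical
covariance criterion for minimum variance \cite{LSch}.

Methods that use the hadrons \cite{LS,OPAL,Nisius}, including unbinned
machine-learning unfolding \cite{Omni}, can have a smaller statistical error
than $\hat F$. By Result~3 they can achieve this only through assumptions
about the final state or the structure function. Their difference from
$\hat F$ in the same bin is a direct test of those assumptions.
Particle-level fits to jet data \cite{BKMN} are complementary, since they
probe the gluon directly but rely on a generator by design.

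\section{Conclusions}
\label{concl}

The unknown energy of the target photon does not make event generators
necessary for measuring $F_2^\gamma$. Within the EPA, and for a
well-measured tag, the sum in Eq.~\ref{weight} gives any smooth bin average
in the true $x$ with no bias from the hadronic final state. It is stable for
all $E\theta_0\ge10^3m_e$, and has the least variance of all estimators that
are unbiased in every model. The model dependence that $W_{\mathrm{rec}}$
and multi-variable unfolding reduce is thereby removed.

The price is a need for large samples and a precisely calibrated tagger,
which a detector study would have to quantify. The method does not give $W$
in an individual event, and it does not cover untagged collisions.

\end{document}
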